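\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\db}{{\bf d}}
\newcommand{\eb}{{\bf e}}
\newcommand{\PP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\Hdim}{\dim_{\operatorname{H}}}
\newcommand{\Bdim}{\overline{\dim}_{\operatorname{B}}}
\newcommand{\htop}{h_{\operatorname{top}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{External rays and arcs in the Mandelbrot set}
\author{Claude}
\date{Autonomous unpublished manuscript}

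\begin{abstract}
We show that the part of the Mandelbrot set within distance $\ve$ of the real axis has harmonic measure asymptotic to $1/\log_2(1/\ve)$. For an arbitrary arc in the Mandelbrot set, we compute the Hausdorff dimension of the set of angles of the rays landing on it. When this dimension is positive, we also find the Hausdorff measure of the set in every gauge. For veins, the dimension formula is the one conjectured by Tiozzo.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q_c(z)=z^2+c$, and let $M$ be the {\it Mandelbrot set}, formed by the parameters $c$ for which the orbit of $0$ is bounded. Write $\Phi$ for the conformal map from $\CC\sm M$ onto $\{|w|>1\}$ that is tangent to the identity at infinity. The {\it parameter ray} at angle $t\in\TT=\RR/\ZZ$ is $R_M(t)=\Phi^{-1}\{re^{2\pi it}:r>1\}$. For $X\subset\CC$ put
$$\Theta(X):=\{t\in\TT: R_M(t)\ \text{lands at a point of}\ X\}.$$
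The {\it harmonic measure} of a Borel set $X$ is $\mu_M(X):=m(\Theta(X))$, where $m$ is Lebesgue measure on $\TT$.

Zakeri \cite{Z} proved that for the {\it real slice} $L:=[-2,1/4]$, the set $\Theta(L)$ has measure zero and Hausdorff dimension $1$. We sharpen both statements. The first says that small neighborhoods of $L$ have small harmonic measure. We find the exact rate.

\begin{theorem}\label{A}
As $\ve\to0$,
$$\mu_M\{c:|\im c|\le\ve\}\ \sim\ \mu_M\{c:\operatorname{dist}(c,L)\le\ve\}\ \sim\ \frac{1}{\log_2(1/\ve)}.$$
\end{theorem}

The statement on dimension has been extended several times. Zakeri himself showed that a tuned image of $L$ of period $p$ gives dimension $1/p$. Tiozzo \cite{T1} related the question to Thurston's {\it core entropy} $h(c)$. He proved that $\Hdim\Theta(\gamma)=h(c)/\log2$ when $\gamma$ is the segment from $0$ to $c$ of the real slice or of a principal vein. He conjectured the same for every {\it vein}, that is, for every arc in $M$ joining $0$ to a boundary point. Bruin and Schleicher \cite{BS} estimated the dimension of the biaccessible parameter angles and showed that they have measure zero.

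We treat all arcs at once. A {\it copy} of period $p$ is the image $M_H$ of the tuning map $\iota_H:M\to M$ of a hyperbolic component $H$ of period $p$. Thus $M$ itself is the copy of period $1$. The copies containing a given arc are nested.

\begin{theorem}\label{B}
Let $\gamma\subset M$ be any arc, with endpoints $a$ and $b$. If $\gamma$ lies in infinitely many copies, then $\Hdim\Theta(\gamma)=0$. Otherwise, let $M_H$ be the smallest copy containing $\gamma$, and let $p$ be its period. Then
$$\Hdim\Theta(\gamma)=\frac{\max\{h(\iota_H^{-1}(a)),\,h(\iota_H^{-1}(b))\}}{p\log 2}.$$
In particular, $\Hdim\Theta(\gamma)=h(c)/\log2$ for every arc $\gamma$ from $0$ to $c$.
\end{theorem}

Local connectivity of $M$ is not assumed, and no condition is imposed on the way $\gamma$ crosses the interior of $M$. The earlier work closest to Theorem \ref{B} is Jung's preprint \cite[\S5]{J}, which generalizes the statements of Zakeri, Bruin--Schleicher and Tiozzo to arbitrary pieces of $M$. I claim no priority for cases of the formula that can be extracted from that work. The proof below is independent of it, and also yields the following information beyond the dimension. A {\it gauge} is a positive non-decreasing function $\varphi(r)$ that tends to $0$ with $r$, and $\mathcal H^\varphi$ is the associated Hausdorff measure.

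\begin{theorem}\label{C}
Let $\gamma\subset M$ be an arc with $s:=\Hdim\Theta(\gamma)>0$, and let $\varphi$ be any gauge. If
$$\limsup_{r\to0}\frac{\log\varphi(r)}{\log r}\ge s,$$
then $\mathcal H^\varphi(\Theta(\gamma))=0$. Otherwise $\mathcal H^\varphi$ is not $\sigma$-finite on $\Theta(\gamma)$.
\end{theorem}

So $\Theta(\gamma)$ has measure zero in its own dimension, and no gauge gives it positive finite measure. For $\gamma=L$ this can also be deduced from the porous sets $\mathcal K_\sigma$ of \cite{Z}.

Theorem \ref{A} is proved in \S\ref{sec:strip}. The lower bound compares $\mu_M$ with the real centers of high period by averaging potentials over ellipses. This is an argument of Erd\H{o}s--Tur\'an type; compare the quantitative equidistribution in \cite{FRL}. The upper bound combines Bernstein's inequality, the linearization at $c=-2$ (in the spirit of \cite{Tan}), and a standard hitting time estimate.

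Theorems \ref{B} and \ref{C} are proved in \S\ref{sec:tree} and \S\ref{sec:arcs}. Like Zakeri and Tiozzo, we look for large invariant sets of the doubling map behind the set of parameter angles. Tiozzo finds them using dominant parameters and surgery. Here they are obtained by closing up orbits in the Hubbard tree and passing to characteristic points, which works on every vein.

\section{Background material}\label{sec:bg}

This section lists the known results that will be used. We write $\db(t)=2t$ for the doubling map of $\TT$, and $K_c$, $J_c$, $R_c(t)$ for the filled Julia set, the Julia set and the dynamic rays of $Q_c$. The fixed points are $\beta=\beta_c$, where $R_c(0)$ lands, and $\alpha$. The main cardioid is $H_0$.

\subsection*{Wakes}
The root of a hyperbolic component $H\ne H_0$ is the landing point of two parameter rays with periodic angles, and it lies in the impression of no other ray \cite{DH,S}. We call the union of these two rays and the root a {\it periodic pair}. It meets $M$ only at the root. It {\it separates} two points if they lie in different components of its complement. The component not containing $0$ is the {\it wake} of $H$, and the two angles are the {\it angles of the wake}. They differ by at most $1/3$, and their difference is the {\it width} of the wake. Two wakes are nested or disjoint. A wake contains the center of $H$ if and only if it contains the wake of $H$.

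\begin{theorem}[\cite{DH}, {\cite[\S1]{M1}}]\label{portrait}
Let $c$ be a center. Consider a cycle in $J_c$ whose points receive at least two rays. It has a unique {\rm characteristic point} $x$, at which two adjacent rays land that separate $c$ from $0$ and from the rest of the cycle. The pairs of angles obtained in this way are exactly the pairs of angles of the wakes containing $c$.
\end{theorem}

\subsection*{Hubbard trees}
Let $c\neq0$ be a center. The landing map $\zeta:\TT\to J_c$ is continuous and finite-to-one, and $\zeta\circ\db=Q_c\circ\zeta$. The {\it Hubbard tree} $T$ is the regulated hull of the critical cycle. Its {\it vertices} are the points of this cycle and the branch points. The following facts are from \cite{DH}.

The set of vertices is forward invariant. Each closed edge meets $J_c$ and is mapped homeomorphically onto a union of edges. Every point of $T\cap J_c$ receives at least two rays, and $\alpha\in T$. Finally, $T$ is {\it expansive}: if $z\ne z'$ lie in $T\cap J_c$, some iterate maps the arc $[z,z']$ homeomorphically onto an arc with $0$ in its interior.

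\subsection*{The tuning operation}
See \cite{D,Ha,M1}. A copy is {\it proper} if its period is greater than $1$. Two copies are nested or disjoint, and $\iota_H$ maps proper copies to copies strictly inside $M_H$.

If $H$ has period $p$, the tuning map $A_H$ on angles replaces the binary digits $0$ and $1$ by two distinct words of length $p$. It is two-valued at dyadic rationals and continuous elsewhere. It matches dyadic intervals of generation $n$ with dyadic intervals of generation $pn$. Hence it divides both the Hausdorff dimension and the upper box dimension $\Bdim$ by $p$.

Apart from the pair of $H$ itself, the periodic pairs that meet $M_H$ are those of the components $\iota_H(H')$ with $H'\ne H_0$. The angles of $\iota_H(H')$ are the images under $A_H$ of those of $H'$. The wake of $\iota_H(H')$ contains $\iota_H(c)$ if and only if the wake of $H'$ contains $c$. If the impression of $R_M(t)$ meets $M_H$, then $t$ is rational or belongs to $A_H(\TT)$.

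\subsection*{The Yoccoz puzzle}
Call a point of $M$ {\it ordinary} if it lies in only finitely many copies and in the closure of no hyperbolic component.

\begin{theorem}[Yoccoz, Douady--Hubbard; see \cite{Hu,S}]\label{yoccoz}
An ordinary point is separated from any other point of $M$ by a periodic pair. In particular, an impression containing it is a singleton. An ordinary point lies in the impression of at most two rays, unless all the rays with this property are rational.
\end{theorem}

When $c\ne0$ is a center, the closed puzzle pieces around $c$ shrink to a small filled Julia set \cite{Hu,M2}. This set belongs to a proper copy $M_H\ni c$, and the characteristic rays landing on it have their angles in $A_H(\TT)$. We use this in the following form.

\begin{theorem}\label{puzzle}
Let $c$ be a center in the wake of $H'$, and let $x\in J_c$ be the corresponding characteristic point. If the open arc $]x,c[$ of the Hubbard tree contains no iterated preimage of $\alpha$, then $\overline{H'}$ and $c$ lie in a common proper copy.
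\end{theorem}

\subsection*{Core entropy}
For a center $c$, the number $h(c)$ is the logarithm of the spectral radius of the transition matrix on the edges of $T$, with $h(0)=0$.

\begin{theorem}[\cite{DS}; see also \cite{T2}]\label{entropy}
The core entropy extends to a continuous function $h:M\to[0,\log2]$ which is constant on the closure of each hyperbolic component and on each fiber of the projection to the abstract Mandelbrot set. Thus $h(c)=h(c')$ whenever no periodic pair separates $c$ from $c'$.
\end{theorem}

\subsection*{Thin sets}
For $s>0$, call a subset of $\TT$ {\it $s$-thin} if it is a countable union of sets of upper box dimension less than $s$. Call it {\it negligible} if it is $s$-thin for every $s>0$. Let $\NN$ be the set of angles $t$ such that $t$ is rational or the impression of $R_M(t)$ contains a point that is not ordinary. The next fact is well known; compare \cite{D,BS}.

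\begin{lemma}\label{negl}
The set $\NN$ is negligible.
\end{lemma}

\begin{proof}
Let $\NN_0$ be the set of angles outside the wakes of the satellites of $H_0$. The $p/q$-wake has width $1/(2^q-1)$, and these widths add up to $1$. So for every $q$, the set $\NN_0$ is covered by at most $q^2$ intervals of total length $O(q2^{-q})$. Hence $\Bdim\NN_0=0$.

Let $t\in\NN$ be irrational. If its impression meets $\partial H$, then $t\in A_H(\NN_0)$. Otherwise the impression contains a point of infinitely many copies. Then $t\in A_H(\TT)$ for components $H$ of arbitrarily large period $p$, and $\Bdim A_H(\TT)=1/p$.
\end{proof}

\section{Harmonic measure near the real slice}\label{sec:strip}

Put $F_n(c):=Q_c^{\circ n}(c)$. This is a real monic polynomial of degree $2^n$, and $|F_n|\le2$ on $M$. Let $G:=\log|\Phi|$, extended by $0$ to $M$. It is the logarithmic potential of $\mu_M$, and
\begin{equation}\label{green}
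G=2^{-n}\log^+|F_n|+O(2^{-n})
\end{equation}
uniformly on bounded sets \cite{DH}. Let $g$ be the Green function of $\CC\sm L$ with pole at infinity, extended by $0$ to $L$. See \cite{R} for the potential theory used below.

\subsection*{The lower bound}
The zeros of $F_n$ are simple, and they are the centers of period dividing $n+1$ \cite{DH}. The number of real centers of period $p$ is
$$\frac1{2p}\sum_{k\mid p,\ k\ \text{odd}}\mu(k)\,2^{p/k},$$
where $\mu$ is the M\"obius function \cite{MT,BFKP}. Hence $F_n$ has at least $(1-o(1))2^n/n$ real zeros.

\begin{lemma}\label{real}
Let $\eta:=5^{-n}/8$. For every $a\in[-\eta,\eta]$, the equation $F_n(c)=a$ has at least as many solutions in $L$ as $F_n$ has real zeros.
\end{lemma}

\begin{proof}
Suppose $|F_n(c)|\le\eta$. Then $|F_k(c)|\le2$ for $k\le n$. By induction,
$$|Q_c^{\circ(k+1)}(z)-F_k(c)|\le5^k|z|^2\le\eta/2\qquad\text{for }|z|\le2\eta,\ k\le n.$$
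Thus $Q_c^{\circ(n+1)}$ maps the disk $|z|\le2\eta$ into its interior, and $c$ lies in a hyperbolic component.

Now take a real zero of $F_n$, and the maximal real interval around it on which $|F_n|\le\eta$. This interval lies in a single hyperbolic component, so it contains no other zero. Since the zero is simple, $F_n$ maps the interval onto $[-\eta,\eta]$. Distinct zeros give disjoint subintervals of $L$.
\end{proof}

Give mass $2^{-n}$ to each solution of $F_n(c)=a$, and let $\nu_n$ be the average of these probability measures as $a$ runs uniformly over $[-\eta,\eta]$. By Lemma \ref{real},
\begin{equation}\label{nuL}
\nu_n(L)\ge(1-o(1))/n.
\end{equation}
The average of $\log|z-a|$ over $a\in[-\eta,\eta]$ is $\log^+|z|+O(n)$, uniformly in $z\in\CC$. By \eqref{green}, the potential $U_n$ of $\nu_n$ therefore satisfies $U_n=G+O(n2^{-n})$ on bounded sets.

For $\rho\ge0$, let $\omega_\rho$ be the equilibrium measure of the filled ellipse $\{g\le\rho\}$. Its potential is $\max(g,\rho)$ plus a constant independent of $\rho$. By Fubini's theorem, a compactly supported probability measure $\nu$ with potential $U$ satisfies
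$$\int(\rho-g)^+\,d\nu=\int U\,d\omega_\rho-\int U\,d\omega_0.$$
Applying this to $\mu_M$ and to $\nu_n$, we get for $0<\rho\le1$
$$\rho\,\mu_M\{g\le\rho\}\ \ge\int(\rho-g)^+d\mu_M=\int(\rho-g)^+d\nu_n+O(n2^{-n})\ \ge\ \rho\,\nu_n(L)-O(n2^{-n}).$$
Take $\rho=\ve/2$ and $n=\lceil\log_2(1/\ve)+3\log_2\log_2(1/\ve)\rceil$. Then $n2^{-n}/\rho=O(n^{-2})$, and for small $\ve$ the ellipse lies within distance $\ve$ of $L$. With \eqref{nuL} this gives
\begin{equation}\label{lower}
\mu_M\{c:\operatorname{dist}(c,L)\le\ve\}\ge\frac{1-o(1)}{\log_2(1/\ve)}.
\end{equation}

\subsection*{The upper bound}
We first locate the critical orbit in terms of the angle. Let $c_0\in[-2,-1]$. Suppose the rays $R_{c_0}(\pm\theta)$ land at a real point whose orbit reaches $\alpha$ without passing through $0$. For all complex $c$ near $c_0$, the rays $R_c(\pm\theta)$ still land at a common point, and the curve they form moves continuously with $c$ \cite[Expos\'e VIII]{DH}. If $c\in R_M(t)$, then $F_k(c)$ lies on $R_c(2^kt)$. Letting $c$ run down the parameter ray, we obtain:
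\begin{itemize}
\item[$(*)$] If $R_M(t)$ lands at a point $c$ near $c_0$, then for every $k\ge0$ the point $F_k(c)$ lies in the closure of the side of this curve to which the angle $2^kt$ belongs.
\end{itemize}
For $c_0=-2$ we may take any $\theta=i/(3\cdot2^j)$ with $3\nmid i$, and the landing point is $2\cos2\pi\theta$. These angles are dense. Moreover, $K_c$ lies in any given neighborhood of $[-2,2]$ once $c$ is close to $-2$. So $(*)$ gives
\begin{equation}\label{cheb}
\sup_{k\ge0}\big|F_k(c)-2\cos(2\pi2^kt)\big|\to0\qquad\text{as }c\to-2,
\end{equation}
uniformly over all $t$ such that $R_M(t)$ lands at $c$.

Let $\sigma_k=\sigma_k(t)$ be the distance in $\TT$ from $2^kt$ to $1/2$, and write $\sigma=\sigma_0$.

\begin{lemma}\label{tip}
Let $R_M(t)$ land at $c$, with $t\ne1/2$. As $c\to-2$ we have $c+2=(6\pi^2+o(1))\sigma^2$, and
$$F_k(c)-c=4\pi^2(\sigma_k^2-\sigma^2)+o(\sigma^2)$$
uniformly over all $k$ with $\sigma_k\le\sigma$.
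\end{lemma}

\begin{proof}
By \eqref{cheb}, $\sigma\to0$. Let $\lambda=2\beta_c$ be the multiplier of $\beta_c$. On a fixed small disk $D$ around $2$ there is a Koenigs coordinate $u_c$, depending holomorphically on $c$, such that $u_c(\beta_c)=0$, $u_c'(\beta_c)=-1$, and $u_c(Q_c(z))=\lambda u_c(z)$ whenever $z,Q_c(z)\in D$. We have $u_{-2}(2\cos\xi)=\xi^2$.

Fix $\tau>0$ such that $2\cos2\pi\xi\in D$ for $0\le\xi\le2\tau$, and choose $l$ with $\tau\le2^l\sigma<2\tau$. Suppose $\sigma_k\le\sigma$. By \eqref{cheb}, the orbit
$$-F_k(c)\mapsto F_{k+1}(c)\mapsto\cdots\mapsto F_{k+l}(c)$$
stays within $o(1)$ of the points $2\cos(2\pi2^j\sigma_k)$, $0\le j\le l$. So it stays in $D$, and
$$\lambda^lu_c(-F_k(c))=u_c(F_{k+l}(c))=(2\pi2^l\sigma_k)^2+o(1).$$
Since $u_c(-F_k(c))=(1+o(1))(F_k(c)+\beta_c)$, it follows that
\begin{equation}\label{koenigs}
F_k(c)+\beta_c=(4/\lambda)^l\big(4\pi^2\sigma_k^2+o(\sigma^2)\big).
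\end{equation}
Taking $k=0$ and using $|\lambda|\ge2$, we find $c+\beta_c=O(2^l\sigma^2)=O(\sigma)$. But $c+\beta_c=(2/3+o(1))(c+2)$ and $\lambda=4+O(c+2)$. Hence $\lambda=4+O(\sigma)$, and $(4/\lambda)^l\to1$ because $l=O(\log(1/\sigma))$. Both claims now follow from \eqref{koenigs}.
\end{proof}

\begin{lemma}\label{near}
Fix $0<\kappa<1$ and put $n=\lfloor\kappa\log_2(1/\ve)\rfloor$. There is a $\delta>0$ such that the following holds for all small $\ve$. If $R_M(t)$ lands at $c=x+iy$, where $x\le-2+\delta$ and $|y|\le\ve$, and if $\sigma\ge n^{-2}$, then $\sigma_k\ge\kappa\sigma$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
Suppose $\sigma_k<\kappa\sigma$ for some $1\le k\le n$. If $\delta$ and $\ve$ are small, Lemma \ref{tip} gives $x+2\ge2\sigma^2$ and $\re(F_k(c)-c)\le-(1-\kappa^2)\sigma^2$. Since $F_k(c)-c=F_{k-1}(c)^2$, we obtain
\begin{equation}\label{imag}
|\im F_{k-1}(c)|\ge\sqrt{1-\kappa^2}\;n^{-2}.
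\end{equation}
Let $r=\sigma^22^{-n}$. We have $|\nabla g(z)|=|(z+2)(z-1/4)|^{-1/2}$, so $g=O(r/\sigma)=O(2^{-n})$ on the disk $|z-x|\le r$. The Bernstein--Walsh inequality $|F_{k-1}|\le2\exp(2^{k-1}g)$ then bounds $F_{k-1}$ on this disk by an absolute constant. Now $\ve/r\le n^42^{n-n/\kappa}$ is exponentially small in $n$. As $F_{k-1}(x)$ is real, the Schwarz lemma gives $|\im F_{k-1}(c)|=O(\ve/r)$. This contradicts \eqref{imag}.
\end{proof}

\begin{lemma}\label{poisson}
For fixed $0<\kappa<1$,
$$m\{t:\sigma_k\ge\kappa\sigma\ \text{for}\ 1\le k\le n\}\le\frac{1+o(1)}{\kappa n}\qquad\text{as }n\to\infty.$$
\end{lemma}

\begin{proof}
Let $q=\lceil4\log_2n\rceil$ and $l=q^2$. Let $n^{-2}\le a\le n^{-1/2}$; all estimates will be uniform in $a$. The dyadic intervals of generation $q$ contained in $\{\sigma<a\}$ form an interval $V$ of length $v=(1-o(1))2a$.

Let $j\ge1$. If $2^ja\le1/4$, then $\db^{\circ j}(V)$ misses $V$. Otherwise
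$$m(V\cap\db^{-j}(V))\le(2^jv+2)\,2^{-j}v\le6v^2.$$
By inclusion--exclusion, the probability that one of $l$ given consecutive iterates of $t$ lies in $V$ is at least $lv-3l^2v^2=(1-o(1))lv$. This event depends on at most $l+q$ consecutive binary digits. Among the first $n$ iterates we can choose $(1-o(1))n/l$ such blocks that are independent of each other and of the first $q$ digits. Hence, in each dyadic interval $D$ of generation $q$, the proportion of angles with $\sigma_k\ge a$ for all $1\le k\le n$ is at most $\exp(-(1-o(1))2an)$.

Apply this with $a=\min(\kappa\inf_D\sigma,\,n^{-1/2})$. The intervals $D$ for which this number is less than $n^{-2}$ have total length $O(n^{-2})$. Those for which it equals $n^{-1/2}$ contribute $O(e^{-\sqrt n})$. The others contribute at most
$$(2+o(1))\int_0^\infty e^{-(1-o(1))2\kappa n\sigma}\,d\sigma=\frac{1+o(1)}{\kappa n}.\qedhere$$
\end{proof}

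\begin{lemma}\label{far}
For every $\delta>0$,
$$\mu_M\{x+iy:x\ge-2+\delta,\ |y|\le\ve\}=O\big((\log(1/\ve))^{-3/2}\big).$$
\end{lemma}

\begin{proof}
Let $N=\lfloor\frac13\log_2(1/\ve)\rfloor$, so that $5^N\ve\le\ve^{1/5}$. Let $R_M(t)$ land at $c=x+iy$ with $|y|\le\ve$. We distinguish two cases.

\smallskip
{\it Case 1.} $-2+\delta\le x\le-1$. By induction, $|F_k(c)-F_k(x)|\le5^k\ve$. So for $k\le N$, the point $F_k(c)$ lies within $\ve^{1/5}$ of the invariant interval $[x,x^2+x]$.

Fix $c_0\in[-2+\delta,-1]$ and put $\theta_j=2^{-j}/3$. The rays $R_{c_0}(\pm\theta_j)$ land at real preimages $\alpha_j$ of $\alpha$, which increase to $\beta$ and whose orbits avoid $0$. Since $c_0>-2$, we have $\alpha_j>c_0^2+c_0$ for some $j$. The closed side of this ray pair that contains the angle $0$ is then disjoint from $[c_0,c_0^2+c_0]$. By $(*)$, if $c$ is near $c_0$ and $\ve$ is small, then $2^kt\notin\,]-\theta_j,\theta_j[$ for all $k\le N$. So the first $N$ digits of $t$ contain no run of $j+2$ zeros. Such angles have measure exponentially small in $N$. By compactness, finitely many $c_0$ suffice.

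\smallskip
{\it Case 2.} $x\ge-1$. The disks $|c+1|<1/4$ and $|c+1/4|<1/2$ lie in the interior of $M$. So if $x\le1/4$, then $c$ is within $2\ve$ of $-3/4$ or $1/4$.

Suppose $x=1/4+\eta$ with $\eta\ge2\ve^{2/5}$, and write $F_k(c)=u_k+iv_k$. Then $|v_{k+1}|\le4|v_k|+\ve$, so $|v_k|\le\ve^{1/5}$ for $k\le N$. For these $k$,
$$u_{k+1}-u_k=(u_k-1/2)^2+\eta-v_k^2\ge(u_k-1/2)^2+\eta/2.$$
The increasing sequence $u_k$ stays in $[-2,2]$. It takes at most $4\eta^{-2/3}+1$ steps in the interval $|u-1/2|\le\eta^{1/3}$, and at most as many outside it. Hence $\eta=O(N^{-3/2})$.

Thus throughout Case 2, $c$ is within $O(N^{-3/2})$ of $-3/4$ or $1/4$. Both points lie on the circle $|c+1/4|=1/2$, and $G(c)\le\log^+(2|c+1/4|)$ by the maximum principle. By Jensen's formula, a disk of radius $r$ around either point has harmonic measure at most $4r/\log2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
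Fix $\kappa<1$, and take $n$ and $\delta$ as in Lemma \ref{near}. The angles with $\sigma<n^{-2}$ have measure $2n^{-2}$. So Lemmas \ref{near}, \ref{poisson} and \ref{far} give
$$\mu_M\{c:|\im c|\le\ve\}\le\frac{1+o(1)}{\kappa n}+O(n^{-3/2})=\frac{1+o(1)}{\kappa^2\log_2(1/\ve)}.$$
Let $\kappa\to1$ and combine with \eqref{lower}.
\end{proof}

\section{Hubbard trees and the set $\PP_c$}\label{sec:tree}

For $c\in M$, let $\PP_c$ be the closure of the set of angles of the wakes containing $c$. This is a combinatorial substitute for the set of angles on a vein to $c$. It is defined whether or not such a vein exists.

\begin{theorem}\label{P}
For every $c\in M$ we have $\Hdim\PP_c=h(c)/\log2$. Moreover, $\PP_c$ is $s$-thin for every positive $s\ge h(c)/\log2$.
\end{theorem}

\subsection*{Symbolic dynamics}
For now, let $c\ne0$ be a center and write $f=Q_c$. Let $\Sigma$ be the space of sequences $\eb=e_0e_1\cdots$ of closed edges of $T$ with $e_{n+1}\subset f(e_n)$, and let $S$ be the shift. Then $\htop(\Sigma)=h(c)$. The {\it components} of $\Sigma$ are the irreducible subshifts given by the strongly connected components of the transition graph. They are closed, finite in number, and contain all periodic sequences. An infinite component has positive entropy, and some component has entropy $h(c)$.

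For $\eb\in\Sigma$ there is a point $\pi(\eb)\in J_c$ whose $n$-th iterate lies in $e_n$ for all $n$. It exists by compactness and is unique by expansivity. The map $\pi:\Sigma\to T\cap J_c$ is a continuous, surjective semiconjugacy. It is finite-to-one: an itinerary is unique until the orbit meets a vertex, and the choice of an edge at that vertex determines the rest.

For $X\subset\Sigma$ put $X^*:=\zeta^{-1}(\pi(X))\subset\TT$. If $X$ is closed and forward invariant, so is $X^*$, and
\begin{equation}\label{dim}
\Hdim X^*=\Bdim X^*=\htop(X)/\log2.
\end{equation}
Indeed, finite-to-one semiconjugacies preserve entropy \cite{Bo}, and both dimensions of a closed $\db$-invariant set equal its entropy divided by $\log2$ \cite{F}. This relation between angles and entropy goes back to Thurston; compare \cite{T1,J}.

Let $I$ be the arc of $T$ from $0$ to $c$. It is a union of edges. Fix a homeomorphism $\psi:I\to[0,1]$ with $\psi(0)=0$. Define the {\it height} of $\eb\in\Sigma$ by $\psi(\eb):=\psi(\pi(\eb))$ if $e_0\subset I$, and $\psi(\eb):=0$ otherwise. The height is continuous on $\Sigma$, and takes each positive value only finitely often.

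Let $\cC\subset\Sigma$ be the closure of the set of itineraries of those characteristic points that are not vertices.

\begin{lemma}\label{char}
\begin{enumerate}
\item[(i)] Every $\eb\in\cC$ lies in a component and satisfies $\psi(S^n\eb)\le\psi(\eb)$ for all $n$.
\item[(ii)] With finitely many exceptions, every cycle in $\Sigma$ has positive maximal height, and its highest element belongs to $\cC$.
\item[(iii)] The sets $\PP_c$ and $\cC^*$ differ by a countable set.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{portrait}, a characteristic point lies on $I$, and it is the point of its cycle on $I$ closest to $c$. Every cycle in $T\cap J_c$ has a characteristic point. A cycle of non-vertices has a unique periodic itinerary, and only finitely many sequences code vertices. This proves (ii). It also proves (i), since both conditions in (i) are closed.

By Theorem \ref{portrait} again, all but finitely many points of $\PP_c$ lie in the closed set $\cC^*$. Conversely, let $z\in\pi(\cC)$ be a limit of characteristic points. The corresponding wakes all contain the wake of the component of $c$, so their widths are bounded below. Their angles therefore accumulate at two distinct points of $\PP_c\cap\zeta^{-1}(z)$. Only countably many points of $J_c$ receive three or more rays, because they give disjoint ideal triangles in the disk. For every other $z\in\pi(\cC)$ we conclude that $\zeta^{-1}(z)\subset\PP_c$.
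\end{proof}

For an infinite component $Y$, let $\psi_Y$ be the maximum of the height on $Y$. It is positive by Lemma \ref{char}(ii), so the set $E_Y\subset Y$ on which it is attained is finite. For $\delta>0$ put
$$Y_\delta:=\{\eb\in Y:\psi(S^n\eb)\le\psi_Y-\delta\ \text{for all}\ n\ge0\}.$$
This set is closed and forward invariant.

\begin{lemma}\label{key}
For every infinite component $Y$:
\begin{enumerate}
\item[(i)] $\htop(Y_\delta)<\htop(Y)$ for all $\delta>0$;
\item[(ii)] $\htop(Y_\delta)\to\htop(Y)$ as $\delta\to0$;
\item[(iii)] $Y_\delta\subset\bigcup_{k\ge0}S^k(\cC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A proper subshift of an irreducible shift of finite type has smaller entropy \cite[\S4.4]{LM}.

(ii) Fix an edge $e$ of $Y$. Let $\mathcal W_n$ be the set of words of length $n$ in $Y$ that begin with $e$ and can be followed by $e$. Then $\limsup\frac1n\log\#\mathcal W_n=\htop(Y)$. Discard the words that occur within the first $2n$ letters of an element of $E_Y$. There are at most $(n+1)\#E_Y$ of them.

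The infinite concatenations of the remaining words, together with their shifts, form a compact invariant set disjoint from $E_Y$. So this set lies in some $Y_\delta$. Its entropy is at least $\frac1n\log(\#\mathcal W_n-(n+1)\#E_Y)$, which proves (ii).

(iii) Let ${\bf w}=w_0w_1\cdots\in Y_\delta$. Choose $N$ so that sequences with the same first $N$ letters differ in height by less than $\delta/2$. Let $u$ be the initial word of length $N$ of an element of $E_Y$. A sequence beginning with $u$ has height greater than $\psi_Y-\delta/2$. A sequence whose first $N$ letters form a subword of $\bf w$ has height less than $\psi_Y-\delta/2$.

By irreducibility, there is a constant $D$ such that for each $n$ the component $Y$ contains a periodic sequence
$$(u\,v\,w_0\cdots w_n\,v')^\infty,$$
where the words $v,v'$ have length at most $D$. Let $\eb^{(n)}$ be the highest element of its cycle. It cannot start at one of the displayed letters $w_0,\dots,w_{n-N+1}$. So there is a $k_n\le2N+2D$ such that $S^{k_n}\eb^{(n)}$ begins with $w_0\cdots w_n$.

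The word $u$ occurs in $\eb^{(n)}$ but not in $\bf w$. Hence the minimal period of $\eb^{(n)}$ tends to infinity, and Lemma \ref{char}(ii) gives $\eb^{(n)}\in\cC$ for large $n$. Along a subsequence, $k_n$ is a constant $k$ and $\eb^{(n)}$ converges to some $\eb\in\cC$. Then $S^k\eb={\bf w}$.
\end{proof}

\subsection*{The dimension of $\PP_c$}

\begin{proof}[Proof of Theorem \ref{P}]
First let $c\ne0$ be a center. By Lemma \ref{char}(i), $\cC$ is contained in the union of a finite set and the sets $Y_{1/j}$, where $j\ge1$ and $Y$ runs over the infinite components. By \eqref{dim} and Lemma \ref{key}(i), each $Y_{1/j}^*$ has box dimension less than $h(c)/\log2$. With Lemma \ref{char}(iii), this proves the thinness statement and the upper bound on the dimension.

For the lower bound we may assume $h(c)>0$. Take a component $Y$ of entropy $h(c)$. Since $f$ has no critical point in $J_c$, it maps the rays at $z$ onto the rays at $f(z)$. So Lemma \ref{key}(iii) gives $Y_\delta^*\subset\bigcup_k\db^{\circ k}(\cC^*)$, and hence
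$$\Hdim\PP_c=\Hdim\cC^*\ge\Hdim Y_\delta^*=\htop(Y_\delta)/\log2.$$
Now let $\delta\to0$ and use Lemma \ref{key}(ii).

Next let $c\in M$ be arbitrary. If no wake contains $c$, then $\PP_c$ is empty and $h(c)=h(0)=0$. Otherwise the wakes containing $c$ form a countable chain. Choose a sequence $W_1\supset W_2\supset\cdots$ in this chain, possibly eventually constant, such that every member of the chain contains some $W_n$. Let $c_n$ be the center of the component of $W_n$. Then $\PP_c$ is the increasing union of the sets $\PP_{c_n}$, together with at most two limit angles. In particular $h(c_n)$ is non-decreasing, and it remains to show that $h(c_n)\to h(c)$.

Let $c'$ be an accumulation point of $\{c_n\}$. A wake containing $c$ contains $c_n$ for large $n$, so its closure contains $c'$. A wake containing $c'$ contains some $c_n$, hence $W_n$, hence $c$. So no periodic pair separates $c$ from $c'$. By Theorem \ref{entropy}, $h(c)=h(c')=\lim h(c_n)$.
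\end{proof}

We also need to know where the entropy is strictly monotone. The following statement is due to Jung \cite{J}. We include a proof, which is short in the present setting.

\begin{lemma}\label{strict}
Let $c$ be a center in the wake of $H'$, and let $c'$ be the center of $H'$. If $h(c')=h(c)>0$, then $\overline{H'}$ and $c$ lie in a common proper copy.
\end{lemma}

\begin{proof}
We work in the Hubbard tree of $f=Q_c$. Let $x\in I$ be the characteristic point corresponding to $H'$. Suppose the conclusion fails. By Theorem \ref{puzzle}, there is an iterated preimage $y\in\,]x,c[$ of $\alpha$. For large $n$, the connected set $f^{\circ n}([y,c])$ contains $[\alpha,f^{\circ n}(c)]$, and these arcs cover $T$. So every point of $T$ has an iterated preimage in $[y,c]$.

We claim that $\psi_Y\ge\psi(y)$ for every infinite component $Y$. Take a characteristic point $x'$ that is not a vertex and whose itinerary lies in $Y$. We may assume $\psi(x')<\psi(y)$. The edge $e$ through $x'$ contains infinitely many points of $J_c$. By expansivity, some image $f^{\circ j}(e)$ contains $c$. It also contains a point of the cycle of $x'$, and therefore contains $[x',c]\supset[y,c]$. Hence there is a $z\in e$ whose orbit visits $[y,c]$ and later lands on $x'$. This orbit avoids the vertices. Its itinerary starts with $e$, returns to $e$, and then follows that of $x'$, so it lies in $Y$. This proves the claim.

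The wakes containing $c'$ have their characteristic points in $]0,x]$. By the claim, all but finitely many of these points have itineraries in the sets $Y_\delta$, where $\delta=\psi(y)-\psi(x)$. So $\PP_{c'}$ lies in the union of a finite set and the finitely many closed sets $Y_\delta^*$. Theorem \ref{P}, \eqref{dim} and Lemma \ref{key}(i) now give $h(c')<h(c)$, a contradiction.
\end{proof}

\section{Measure and dimension of arcs}\label{sec:arcs}

Let $\gamma\subset M$ be an arc with endpoints $a,b$. Call a wake {\it crossed} if it contains exactly one of $a$ and $b$. Let $\PP(a,b)$ be the closure of the set of angles of the crossed wakes. Directly from the definitions,
\begin{equation}\label{incl}
\PP(a,b)\subset\PP_a\cup\PP_b,\qquad\PP_a\subset\PP(a,b)\cup\PP_b.
\end{equation}
A periodic pair meets $M$ in a single point, so the root of every crossed wake lies on $\gamma$.

\begin{lemma}\label{roots}
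Let $x\in\gamma$ be an ordinary point different from $a$. Then $x$ is a limit of roots of crossed wakes which lie on $\gamma$ strictly between $a$ and $x$.
\end{lemma}

\begin{proof}
Take $u\in\gamma$ between $a$ and $x$, close to $x$. By Theorem \ref{yoccoz}, a periodic pair separates $u$ from $x$. Its root lies on $\gamma$ between $u$ and $x$, and $\gamma$ meets the pair nowhere else. So the pair separates $a$ from $b$.
\end{proof}

\begin{lemma}\label{arc}
The sets $\Theta(\gamma)$ and $\PP(a,b)$ differ by a negligible set.
\end{lemma}

\begin{proof}
By Lemma \ref{negl} it suffices to consider $t\notin\NN$. The impression of $R_M(t)$ is then a single ordinary point $x$, which lies in the impression of at most two rays.

If $t\in\PP(a,b)$, then $t$ is a limit of angles of crossed wakes. Their roots lie on $\gamma$ and can accumulate only in the impression of $R_M(t)$. Hence $x\in\gamma$.

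Conversely, suppose $x\in\gamma$. Ignoring at most four angles, we may assume $x\ne a,b$. By Lemma \ref{roots}, there are crossed wakes $W',W''$ whose roots lie on opposite sides of $x$ along $\gamma$, and crossed wakes $W_n$ whose roots tend to $x$. For large $n$, the wake $W_n$ contains the root of $W'$ or of $W''$, and hence the whole of that wake. So the widths of the $W_n$ are bounded below, and their angles accumulate at two distinct points of $\PP(a,b)$. Both of the corresponding rays have $x$ in their impression. Therefore one of them is $R_M(t)$.
\end{proof}

\begin{lemma}\label{prim}
Suppose $\gamma$ lies in no proper copy, and let $s:=\max\{h(a),h(b)\}/\log2$. Then $\Hdim\Theta(\gamma)=s$. If $s>0$, then $\Theta(\gamma)$ is $s$-thin.
\end{lemma}

\begin{proof}
The thinness and the bound $\Hdim\Theta(\gamma)\le s$ follow from Lemma \ref{arc}, \eqref{incl} and Theorem \ref{P}. For the lower bound, assume $s>0$.

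We claim that $h$ is not constant on $\gamma$. Suppose it is. Then $h>0$ on $\gamma$, so $\gamma$ misses $\overline{H_0}$. The maximal proper copies are countably many disjoint compact sets, none of which contains $\gamma$. By Sierpi\'nski's theorem on countable partitions of continua, they do not cover $\gamma$. So some $x\in\gamma$ lies in no proper copy, and this point is ordinary. By Lemma \ref{roots}, applied with $a$ and $b$ exchanged if necessary, $x$ is a limit of roots $r_n$ of crossed wakes. We may assume that these wakes all contain the same endpoint of $\gamma$, so that they are nested. The centers of their components have the same positive entropy, because $r_n\in\gamma$. By Lemma \ref{strict}, all the $r_n$ lie in one maximal proper copy. Then so does $x$, a contradiction.

Let $a'$ and $b'$ be points of $\gamma$ where $h$ takes its maximum and its minimum. By the claim and Theorem \ref{P}, $\Hdim\PP_{b'}<\Hdim\PP_{a'}$. Apply \eqref{incl} and Lemma \ref{arc} to the subarc from $a'$ to $b'$. This gives
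$$\Hdim\Theta(\gamma)\ge\Hdim\PP(a',b')\ge\Hdim\PP_{a'}=h(a')/\log2\ge s.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\gamma$ lies in infinitely many copies, then $\Theta(\gamma)\subset\NN$ and Lemma \ref{negl} applies.

Otherwise, let $\gamma':=\iota_H^{-1}(\gamma)$, with endpoints $a',b'$. By the minimality of $M_H$, the arc $\gamma'$ lies in no proper copy. The periodic pair of a wake crossed by $\gamma$ meets $M_H$. So, with at most one exception, the wakes crossed by $\gamma$ are the tuned images of the wakes crossed by $\gamma'$. Since $A_H$ is continuous off a countable set, $\PP(a,b)$ and $A_H(\PP(a',b'))$ differ by a countable set. By Lemma \ref{arc}, $\Theta(\gamma)$ and $A_H(\Theta(\gamma'))$ differ by a negligible set. As $A_H$ divides dimensions by $p$, the formula follows from Lemma \ref{prim}.

For the last statement, note that $0$ lies in no proper copy and $h(0)=0$.
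\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $A_H$ also divides upper box dimensions by $p$, the preceding proof shows that $\Theta(\gamma)$ is $s$-thin.

Suppose the upper limit in the theorem is at least $s$. Let $\Bdim X<s_1<s_2<s$. There are arbitrarily small $r$ with $\varphi(r)\le r^{s_2}$. For small $r$, the set $X$ is covered by at most $r^{-s_1}$ intervals of length $r$. Hence $\mathcal H^\varphi(X)=0$. It follows that $\mathcal H^\varphi$ vanishes on every $s$-thin set, and in particular on $\Theta(\gamma)$.

If the upper limit is less than $s$, there is an $s_1<s$ such that $\varphi(r)\ge r^{s_1}$ for all small $r$. A set of $\sigma$-finite $\mathcal H^\varphi$-measure then has Hausdorff dimension at most $s_1$. So $\Theta(\gamma)$ is not such a set.
\end{proof}

\begin{remark}
Theorems \ref{B} and \ref{C} show that every arc in $M$ has harmonic measure zero. Since $h(c)<\log2$ for $c\ne-2$ (see \cite{BS} and the appendix to \cite{DS}), they also show that $\Hdim\Theta(\gamma)=1$ exactly when $\gamma$ contains $-2$. Theorem \ref{A}, on the other hand, is special to the real slice. I do not know the rate at which the harmonic measure of the $\ve$-neighborhood of a general vein tends to zero.
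\end{remark}

\begin{thebibliography}{BFKP}

\bibitem[Bo]{Bo} R. Bowen, {\it Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. {\bf 153} (1971).

\bibitem[BS]{BS} H. Bruin and D. Schleicher, {\it Hausdorff dimension of biaccessible angles for quadratic polynomials}, Fund. Math. {\bf 238} (2017).

\bibitem[BFKP]{BFKP} X. Buff, W. Floyd, S. Koch and W. Parry, {\it Factoring Gleason polynomials modulo 2}, J. Th\'eor. Nombres Bordeaux {\bf 34} (2022).

\bibitem[D]{D} A. Douady, {\it Algorithms for computing angles in the Mandelbrot set}, in: Chaotic Dynamics and Fractals, Academic Press, 1986.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, {\it \'Etude dynamique des polyn\^omes complexes I, II}, Publ. Math. Orsay, 1984--85.

\bibitem[DS]{DS} D. Dudko and D. Schleicher, {\it Core entropy of quadratic polynomials}, with an appendix by W. Jung, Arnold Math. J. {\bf 6} (2020), 333--385.

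\bibitem[FRL]{FRL} C. Favre and J. Rivera-Letelier, {\it \'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. {\bf 335} (2006).

\bibitem[F]{F} H. Furstenberg, {\it Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory {\bf 1} (1967).

\bibitem[Ha]{Ha} P. Ha\"{\i}ssinsky, {\it Modulation dans l'ensemble de Mandelbrot}, in: The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000.

\bibitem[Hu]{Hu} J. H. Hubbard, {\it Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz}, in: Topological Methods in Modern Mathematics, Publish or Perish, 1993.

\bibitem[J]{J} W. Jung, {\it Core entropy and biaccessibility of quadratic polynomials}, arXiv:1401.4792.

\bibitem[LM]{LM} D. Lind and B. Marcus, {\it An Introduction to Symbolic Dynamics and Coding}, Cambridge Univ. Press, 1995.

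\bibitem[M1]{M1} J. Milnor, {\it Periodic orbits, external rays and the Mandelbrot set: an expository account}, Ast\'erisque {\bf 261} (2000).

\bibitem[M2]{M2} J. Milnor, {\it Local connectivity of Julia sets: expository lectures}, in: The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000.

\bibitem[MT]{MT} J. Milnor and W. Thurston, {\it On iterated maps of the interval}, Lecture Notes in Math. {\bf 1342}, Springer, 1988.

\bibitem[R]{R} T. Ransford, {\it Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.

\bibitem[S]{S} D. Schleicher, {\it On fibers and local connectivity of Mandelbrot and Multibrot sets}, Proc. Sympos. Pure Math. {\bf 72}, Part 1, Amer. Math. Soc., 2004.

\bibitem[Tan]{Tan} Tan Lei, {\it Similarity between the Mandelbrot set and Julia sets}, Comm. Math. Phys. {\bf 134} (1990).

\bibitem[T1]{T1} G. Tiozzo, {\it Topological entropy of quadratic polynomials and dimension of sections of the Mandelbrot set}, Adv. Math. {\bf 273} (2015), 651--715.

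\bibitem[T2]{T2} G. Tiozzo, {\it Continuity of core entropy of quadratic polynomials}, Invent. Math. {\bf 203} (2016), 891--921.

\bibitem[Z]{Z} S. Zakeri, {\it External rays and the real slice of the Mandelbrot set}, Ergodic Theory Dynam. Systems {\bf 23} (2003); arXiv:math/0210382.

\end{thebibliography}

\end{document}
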